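\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cantor}{2^{\N}}
\newcommand{\uhr}{{\upharpoonright}}
\newcommand{\Err}{\operatorname{Err}}

\title{Turing equivalence has no compact action realization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Turing equivalence is not Borel isomorphic to, or even Borel bireducible with, the equivalence relation induced by a continuous action of a countable group on a $\sigma$-compact Polish space. In fact no weakly universal relation induced by such an action is Borel reducible to Turing equivalence, which strengthens the recent theorem that Turing equivalence is not universal. Frisch, Kechris, Shinko and Vidny\'anszky realized the compressible universal countable Borel equivalence relation by a minimal subshift of $2^{\F_4}$. Our result shows that their theorem fails for weakly universal relations. We also lower $\F_4$ to $\F_2$ in that theorem and extend it to a class of relations that includes truth-table equivalence.
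\end{abstract}

\maketitle

\section{Introduction}

\subsection{Compact action realizations}
Let $E$ be a countable Borel equivalence relation (CBER). Following Frisch, Kechris, Shinko and Vidny\'anszky \cite{FKSV}, we say that $E$ has a \textbf{compact action realization} if it is Borel isomorphic to the orbit equivalence relation of a continuous action of a countable group on a compact Polish space. They prove that every non-smooth aperiodic hyperfinite CBER has such a realization. So does every compressible universal CBER, which is even realized by a minimal subshift of $2^{\F_4}$ \cite[Theorems 1.3 and 1.4]{FKSV}. The latter result covers arithmetical equivalence $\equiv_A$, which is universal by \cite{MSS16}.

They ask whether Turing equivalence $\equiv_T$ has a compact action realization, and point out that a negative answer would imply that $\equiv_T$ is not universal. They also ask whether every non-smooth aperiodic CBER is at least Borel bireducible with a relation that has such a realization \cite[Problems 9.9 and 9.4]{FKSV}. Our main result answers both questions (see Section~\ref{s:main}).

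\begin{thm}\label{t:turing}
Turing equivalence is not Borel bireducible with the orbit equivalence relation of any continuous action of a countable group on a $\sigma$-compact Polish space. The same holds for the restriction of $\equiv_T$ to any Borel set that meets every cone.
\end{thm}

A CBER is \textbf{weakly universal} if every CBER admits a countable-to-one Borel homomorphism into it. Turing equivalence is compressible and weakly universal (see \cite{Tho09}). So ``universal'' cannot be replaced by ``weakly universal'' in the realization theorem of \cite{FKSV}, whatever acting group and compact space one allows.

Call a CBER $E$ on a metrizable space $K$ \textbf{functionally $K_\sigma$} if $E$ is the union of the graphs of countably many continuous maps $\psi_j\colon C_j\to K$, where each $C_j\subseteq K$ is compact. Continuous actions on $\sigma$-compact spaces induce such relations. Theorem~\ref{t:turing} follows from a more general statement.

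\begin{thm}\label{t:main}
Let $E$ be a functionally $K_\sigma$ CBER and let $g$ be a Borel reduction of $E$ to $\equiv_T$. Then:
\begin{enumerate}[label=(\arabic*)]
\item The range of $g$ is disjoint from some cone.
\item There is no countable-to-one Borel homomorphism from $\equiv_T$ to $E$. In particular, $E$ is not weakly universal.
\end{enumerate}
\end{thm}

It is essential that the compact pieces are graphs of functions, since $\equiv_T$ does have a realization as a $K_\sigma$ relation on $\cantor$ \cite[Theorem 6.1]{FKSV}.

\subsection{Subshifts}
On zero-dimensional spaces, the same condition suffices for realization by a minimal subshift (see Section~\ref{s:subshifts}).

\begin{thm}\label{t:subshift}
Let $E$ be a non-smooth compressible CBER that is Borel bireducible with a functionally $K_\sigma$ relation on a zero-dimensional space. Then $E$ is realized by a minimal subshift of $2^{\F_2}$.
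\end{thm}

In particular $\F_4$ can be lowered to $\F_2$ for the compressible universal CBER, as asked in \cite[Problem 9.12]{FKSV}. This rank is optimal, because every subshift of $2^\Z$ carries an invariant measure. Writing $\equiv_{tt}$ for truth-table equivalence, we obtain the following contrast.

\begin{cor}\label{c:three}
Of the relations ${\equiv_{tt}}\subseteq{\equiv_T}\subseteq{\equiv_A}$, the first and the last are realized by minimal subshifts of $2^{\F_2}$, while the middle one has no compact action realization.
\end{cor}

\subsection{Earlier work and the method}
Dougherty and Kechris \cite{DK00} observed that Martin's conjecture implies that $\equiv_T$ is not universal. Steifer \cite{Ste26} recently proved non-universality outright, by showing that the range of a countable-to-one Borel homomorphism from $\equiv_T$ to itself meets every cone. Since the shift action on $2^{\F_2}$ induces a universal CBER, non-universality is a special case of Theorem~\ref{t:main}(2).

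We use no result of \cite{Ste26}, but we take two ideas from it. One is to code a real by flipping the rows of a random array, and the other is to decode it by majority vote. We have to decode in weak limits of measures, and to recover most of an orbit as well as the coded real. This is done in Lemma~\ref{l:orbit}. The error correction there is a form of von Neumann's restoring organ \cite{vN56}, and the use of a commuting group with spectral gap is in the spirit of Popa \cite{Pop08}.

Here is the plan. Suppose that $\equiv_T$ is realized on a compact space, and let $y$ be the point corresponding to a real $x$. We first show that, for $x$ on a cone, $y$ computes a function dominating all $x$-computable functions. For compact spaces, this strengthens the fact from \cite[Section 4.5]{FKSV} that $y\le_T x$ cannot hold on a cone. We then take limits of the distributions of $y$ for $x=b\oplus r$, with $r$ random and $b$ varying. The hyperimmune-free basis theorem gives a limit whose typical points compute no such function. Decoding shows that these points correspond to reals of arbitrarily high degree, which is a contradiction.

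\subsection{Organization}
Section~\ref{s:prelim} collects the standard facts that we use. Section~\ref{s:expanding} contains the decoding lemmas. Theorems~\ref{t:turing} and~\ref{t:main} are proved in Section~\ref{s:turing}, and Theorem~\ref{t:subshift} in Section~\ref{s:subshifts}. Section~\ref{s:problems} lists some questions that remain open.

\section{Preliminaries}\label{s:prelim}

\subsection{Equivalence relations}
We write $I_X=X^2$, and $E_t$ for tail equivalence on $\cantor$, which is compressible, hyperfinite and non-smooth. For the following facts, see \cite{DJK94} and \cite[Sections 2.3 and 3.1]{FKSV}.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} Compressible CBER that are Borel bireducible are Borel isomorphic.
\item\label{E2} If $E$ is aperiodic and non-smooth, and $J$ is compressible and hyperfinite, then $E\oplus J\cong_B E$.
\item\label{E3} A CBER on $\cantor$ that contains $E_t$ is compressible and non-smooth.
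\end{enumerate}
By the Lusin--Novikov theorem \cite[18.10]{Kec95}, a Borel set with countable sections is a countable union of Borel graphs. In particular, a countable-to-one Borel map $h$ has Borel range, and there is a Borel $\N$-valued map $n$ such that $(h,n)$ is injective.

\subsection{Computability}
A \textbf{cone} is a set of the form $\{x\in\cantor: z\le_T x\}$. A function $h\in\N^\N$ \textbf{dominates} $\phi$ if $h(n)\ge\phi(n)$ for all large $n$. It is \textbf{$x$-dominant} if it dominates every $x$-computable function. Let $\lambda$ be Lebesgue measure on $\cantor$. We use four classical theorems, the last three in relativized form (see also \cite{DH10}).
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} (Martin \cite{Mar68,Mar75}) If a Borel set meets every cone, then its $\equiv_T$-saturation contains a cone.
\item\label{T2} (Martin \cite{Mar66}) If $x\le_T w$, then $w$ computes an $x$-dominant function iff $x''\le_T w'$.
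\item\label{T3} (Jockusch--Soare \cite{JS72}) Every nonempty $\Pi^0_1(b)$ subset of $\cantor$ has a member $q$ such that each $(b\oplus q)$-computable function is dominated by a $b$-computable one.
\item\label{T4} (Kautz \cite{Kau91}) For every $b$ and $\lambda$-a.e.\ $r$, we have $(b\oplus r)''\equiv_T b''\oplus r$.
\end{enumerate}

An \textbf{enumeration operator}, or just an operator, is a map on subsets of $\N$ of the form
\[
\Phi(X)=\{i: (Z,i)\in W\text{ for some finite }Z\subseteq X\},
\]
where $W$ is computably enumerable (c.e.). We write $Y\le_e X$ if $Y=\Phi(X)$ for some operator $\Phi$. In that case, if $X$ is c.e.\ in an oracle $w$, then so is $Y$.

\subsection{Points of the Hilbert cube}
Let $Q=[0,1]^\N$, with the metric $d(y,y')=\sum_n2^{-n-1}|y_n-y'_n|$. A \textbf{basic ball} is an open ball with rational radius whose center is a finitely supported rational sequence. Let $N(y)$ be the set of (codes of) basic balls containing $y$. We regard $\cantor$ as a subset of $Q$. For $x,w\in\cantor$, we have $x\le_T w$ iff $N(x)\le_e N(w)$ iff $N(x)$ is c.e.\ in $w$.

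Let $j$ be a Borel function from a Borel set $Y\subseteq Q$ to a countable set. A \textbf{table} for $j$ is a finite list of pairs $(O_i,j_i)$, where the $O_i$ are finite unions of basic balls with pairwise disjoint closures. The table is \textbf{correct} at $y$ if $y\in O_i$ and $j(y)=j_i$ for some $i$.

\begin{lem}\label{l:table}
For every finite Borel measure on $Y$ and every $\epsilon>0$, there is a table for $j$ that is correct outside a set of measure less than $\epsilon$.
\end{lem}
\begin{proof}
By inner regularity, finitely many disjoint compact sets, on each of which $j$ is constant, cover $Y$ up to measure less than $\epsilon$. Cover each of them by finitely many sufficiently small basic balls.
\end{proof}

If the values of $j$ are indices of operators, then a table combines them into one operator. It applies the operator with index $j_i$ as soon as one of the balls making up $O_i$ appears in $N(y)$. Wherever the table is correct, this has the same effect as the operator with index $j(y)$.

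\section{Expanding Actions}\label{s:expanding}

\subsection{The coding actions}
Let $G$ be the free group on $\sigma,\tau,a_1,a_2$, and let $G_0=\langle a_1,a_2\rangle$. Let $\Delta$ be another free group on two generators, and put $\Lambda=G\times\Delta$. We identify both $G_0$ and $\Delta$ with $\F_2$. By Kesten's theorem \cite{Kes59}, a sufficiently high convolution power $p$ of the simple random walk on $\F_2$ acts on $\ell^2(\F_2)$ with norm at most $10^{-2}$. This $p$ is symmetric, finitely supported and rational-valued. Let $\Sigma\subseteq\Lambda$ consist of $\sigma^{\pm1},\tau^{\pm1},a_1^{\pm1},a_2^{\pm1}$ and the support of $p$ in $\Delta$. Put $\delta=10^{-3}$.

For a measure-preserving Borel action of $\Lambda$ on a standard probability space $(\Omega,\mu)$, let
\[
P\xi(\omega)=\sum_{t\in\Delta}p(t)\xi(t\omega),\qquad
P_0\xi(\omega)=\sum_{a\in G_0}p(a)\xi(a\omega).
\]
Call the action \textbf{expanding} if $P$ and $P_0$ have norm at most $10^{-2}$ on the mean zero functions in $L^2(\mu)$. In that case Markov's inequality gives, for every Borel set $S$ and $\theta>0$,
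\begin{equation}\label{e:markov}
\mu\{P1_S\ge\theta\}\le\theta^{-2}\mu(S)\bigl(\mu(S)+10^{-4}\bigr).
\end{equation}
Also, for every sequence of Borel sets $S_k$,
\begin{equation}\label{e:average}
P_0^k1_{S_k}(\omega)-\mu(S_k)\to0\quad\text{for a.e.\ }\omega,
\end{equation}
since the squared $L^2$-norms of these differences are summable.

Identify $\cantor$ computably with $2^{\Z\times\F_2}$. Given $b\in\cantor$, put $b(k)=0$ for $k<0$. The \textbf{coding action of $b$} is the action of $\Lambda$ on $(\cantor,\lambda)$ given by
\begin{align*}
(\sigma r)(k,h)&=r(k,h)+b(k), & (\tau r)(k,h)&=r(k+1,h),\\
(ar)(k,h)&=r(k,a^{-1}h), & (tr)(k,h)&=r(k,ht),
\end{align*}
for $a\in G_0$ and $t\in\Delta$, where bits are added mod $2$. Each of $G_0$ and $\Delta$ permutes the nonconstant Walsh functions freely, so this action is expanding. For every $\alpha\in\Lambda$ we have $b\oplus\alpha r\equiv_T b\oplus r$. Finally, the bit $u(r)=r(0,1)$ satisfies
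\begin{equation}\label{e:code}
u(\tau^k\sigma r)+u(\tau^kr)=b(k)\qquad(k\in\N).
\end{equation}

\subsection{Recovering an orbit}
\textit{In this subsection, $(\Omega,\mu)$ is an arbitrary expanding action and $\omega\mapsto X(\omega)\subseteq\N$ is a Borel map. We are given a Borel set $D$ with $\mu(D)\ge1-\delta$ and operators $\Phi_s$, $s\in\Sigma$, such that $\Phi_s(X(\omega))=X(s\omega)$ for all $\omega\in D$.}

\begin{lem}\label{l:orbit}
There is a Borel set $A\subseteq D$ with $\mu(A)\ge1-2\delta$ such that for a.e.\ $\omega\in A$ there are sets $W_\gamma$, $\gamma\in G$, with
\[
\bigoplus_{\gamma\in G}W_\gamma\le_e X(\omega)\qquad\text{and}\qquad W_\gamma=X(\gamma\omega)\text{ whenever }\gamma\omega\in A.
\]
\end{lem}
\begin{proof}
Let $B_0=\Omega\setminus D$ and $B_{n+1}=B_0\cup\{P1_{B_n}>0.1\}$. These sets increase. If $\mu(B_n)\le2\delta$, then \eqref{e:markov} gives
\[
\mu(B_{n+1})\le\delta+100\cdot2\delta(2\delta+10^{-4})\le2\delta.
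\]
So $A=\Omega\setminus\bigcup_nB_n$ has measure at least $1-2\delta$, and $P1_A\ge0.9$ on $A$. For $\gamma\in G$, put $A_\gamma=A\cap\gamma^{-1}A$. As $\gamma$ commutes with $\Delta$, we have $P1_{A_\gamma}\ge0.8$ on $A_\gamma$.

For an operator $\Psi$, let
\[
\Err_\gamma(\Psi)=\{\omega\in A_\gamma:\Psi(X(\omega))\ne X(\gamma\omega)\}.
\]
Define an operator $\Psi^*$, effectively from $\Psi$, by
\[
i\in\Psi^*(Y)\iff p\bigl(\{t\in\Sigma\cap\Delta: i\in\Phi_{t^{-1}}\Psi\Phi_t(Y)\}\bigr)>\tfrac12 .
\]
Let $\omega\in A_\gamma$. If $t\in\Sigma\cap\Delta$ and $t\omega\in A_\gamma\setminus\Err_\gamma(\Psi)$, then
\[
\Phi_{t^{-1}}\Psi\Phi_t(X(\omega))=\Phi_{t^{-1}}(X(\gamma t\omega))=X(\gamma\omega).
\]
If these $t$ have weight greater than $1/2$, then $\Psi^*(X(\omega))=X(\gamma\omega)$. Hence $\Err_\gamma(\Psi^*)\subseteq\{P1_{\Err_\gamma(\Psi)}\ge0.3\}$, and \eqref{e:markov} yields
\begin{equation}\label{e:halve}
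\mu(\Err_\gamma(\Psi))\le0.01\implies\mu(\Err_\gamma(\Psi^*))\le\tfrac12\mu(\Err_\gamma(\Psi)).
\end{equation}
Moreover, for $s\in\Sigma\cap G$,
\[
\Err_{s\gamma}(\Phi_s\Psi)\subseteq\Err_\gamma(\Psi)\cup\gamma^{-1}(\Omega\setminus A).
\]
So if $\mu(\Err_\gamma(\Psi))\le0.005$, then $\mu(\Err_{s\gamma}(\Phi_s\Psi))\le0.01$, and $(\Phi_s\Psi)^*$ again has error at most $0.005$.

Start with the identity operator, induct on the length of $\gamma$, and then iterate \eqref{e:halve}. This gives a computable family of operators $\Psi_{\gamma,n}$ with $\mu(\Err_\gamma(\Psi_{\gamma,n}))\le2^{-n}$. Fix a computable enumeration $(\gamma_n)$ of $G$ without repetitions, and put $W_{\gamma_n}=\Psi_{\gamma_n,n}(X(\omega))$. By the Borel--Cantelli lemma, for a.e.\ $\omega\in A$ these sets are as required, with finitely many exceptions. For every $\gamma$, a.e.\ $\omega$ avoids $\Err_\gamma(\Psi_{\gamma,n})$ for some $n$. So each exception can be corrected by using a different operator.
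\end{proof}

\begin{lem}\label{l:decode}
Suppose in addition that $u\colon D\to2$ is Borel and that some operator $U$ satisfies $U(X(\omega))=\{u(\omega)\}$ on $D$. Let $b\in\cantor$ be such that, for every $k\in\N$ and a.e.\ $\omega$,
\[
\tau^k\sigma\omega,\ \tau^k\omega\in D\implies u(\tau^k\sigma\omega)+u(\tau^k\omega)=b(k).
\]
Then $N(b)\le_e X(\omega)$ for a.e.\ $\omega\in A$.
\end{lem}
\begin{proof}
The sets $S_k=\{\omega:\tau^k\sigma\omega,\tau^k\omega\in A\}$ have measure at least $1-4\delta$. By \eqref{e:average}, for a.e.\ $\omega\in A$ and all large $k$, the $a\in G_0$ with $a\omega\in S_k$ have $p^{*k}$-weight greater than $1/2$. For such $a$, the sets $U(W_{\tau^k\sigma a})$ and $U(W_{\tau^ka})$ are singletons whose elements add up to $b(k)$.

Enumerate the pair $(k,i)\in\N\times2$ when the set of $a$ for which $i$ is the sum of a bit in $U(W_{\tau^k\sigma a})$ and a bit in $U(W_{\tau^ka})$ has $p^{*k}$-weight greater than $1/2$. Up to a finite correction, this enumerates the graph of $b$.
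\end{proof}

\section{Turing Equivalence}\label{s:turing}

\subsection{The setting}
\textit{In this section, $E$ is a functionally $K_\sigma$ CBER on a space $K$, as witnessed by maps $\psi_j\colon C_j\to K$.} Since $K$ is $\sigma$-compact, we may assume that $K\subseteq Q$.

By uniform continuity, there is $\ell\in\N^\N$ such that, for $j\le k$ and $y,y'\in C_j$,
\begin{equation}\label{e:modulus}
d(y,y')<2^{-\ell(k)}\implies d(\psi_j(y),\psi_j(y'))<2^{-k}.
\end{equation}
Fix $z\in\cantor$ that computes $\ell$ and the set of triples $(j,B,B')$, where $B,B'$ are basic balls with $\psi_j(B\cap C_j)\subseteq B'$. For $y\in K$, put
\[
\widehat y=N(y)\oplus N(z).
\]
For each $j$, a single operator takes $\widehat y$ to $\widehat{\psi_j(y)}$ for all $y\in C_j$. In particular, $yEy'$ implies $\widehat y\equiv_e\widehat{y'}$.

Let $f$ be an injective Borel homomorphism from $\equiv_T$ to $E$. For $b\in\cantor$, put $f_b(r)=f(b\oplus r)$, and let $\Lambda$ act on the reals $r$ by the coding action of $b$. For $s\in\Sigma$, let $j_s(r)$ be the least $j$ with $f_b(r)\in C_j$ and $f_b(sr)=\psi_j(f_b(r))$. As $f_b$ is injective, the tuple
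\begin{equation}\label{e:data}
\bigl((j_s(r))_{s\in\Sigma},\,u(r)\bigr)
\end{equation}
is a Borel function of $f_b(r)$. By Lemma~\ref{l:table}, it has tables of arbitrarily small error with respect to $(f_b)_*\lambda$.

\subsection{Homomorphisms from Turing equivalence}

\begin{prop}\label{p:high}
Let $f$ be an injective Borel homomorphism from $\equiv_T$ to $E$. For all $x$ in some cone, every $w\in\cantor$ in which $\widehat{f(x)}$ is c.e.\ computes an $x$-dominant function.
\end{prop}
\begin{proof}
Fix $b\in\cantor$ and put $X(r)=\widehat{f_b(r)}$. A table for \eqref{e:data} of error less than $\delta$ provides $D$, $\Phi_s$ and $U$ as in Lemmas~\ref{l:orbit} and~\ref{l:decode}. Let $A$ be the resulting set. By \eqref{e:code},
\begin{equation}\label{e:b}
\lambda\{r:N(b)\le_e\widehat{f(b\oplus r)}\}\ge1-2\delta .
\end{equation}

\emph{Step 1: $N(b\oplus r)\le_e X(r)$ for a set of $r$ of measure at least $1-4\delta$.}

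Write $r=r_1\oplus r_2$. The enumeration degree of $\widehat{f(x)}$ depends only on the Turing degree of $x$. Apply \eqref{e:b} with $b\oplus r_1$ in place of $b$ and $r_2$ in place of $r$. By Fubini's theorem, $N(b\oplus r_1)\le_e X(r)$ outside a set of measure at most $2\delta$. The same holds for $N(b\oplus r_2)$, and Step 1 follows.

\emph{Step 2: for a.e.\ $r\in A$ there is $H\subseteq\N^2$ with $H\le_e X(r)\oplus N(r)$ such that every section $H_n$ is nonempty and $n\mapsto\min H_n$ is $b$-dominant.}

A \textbf{test} of length $m$ assigns a finite set $\mathcal V_\eta$ of basic balls to each $\eta\in2^m$. A real $v$ \textbf{passes} the test if $f_b(v)$ lies in a ball of $\mathcal V_{v\uhr m}$. The \textbf{score} of the test is the measure of the set of reals that pass it.

List all tests computably, and let $S_i$ be the set of reals passing the $i$th one. Fix a typical $r\in A$, with sets $W_\gamma$ as in Lemma~\ref{l:orbit}. If the $i$th test is $(\mathcal V_\eta)_{\eta\in2^m}$, let $c_i$ be the $p^{*i}$-weight of the $a\in G_0$ such that the first component of $W_a$ contains a ball of $\mathcal V_{(ar)\uhr m}$. When $ar\in A$, this happens iff $ar\in S_i$. Applying \eqref{e:average} to the sets $S_i$ and to $A$, we get
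\[
\limsup_i|c_i-\lambda(S_i)|\le2\delta .
\]
The set $\{i:c_i>0.97\}$ is enumeration reducible to $X(r)\oplus N(r)$. After a finite correction, we obtain a set of tests $I\le_e X(r)\oplus N(r)$ that contains every test of score greater than $0.99$, and only tests of score greater than $0.95$.

We use two kinds of tests.
\begin{itemize}
\item A test is \textbf{$(n,k)$-separating} if it has length $2n+1$, the set $\mathcal V_\eta$ depends only on $\eta(2n)$, and any two balls attached to different values of $\eta(2n)$ have centers at distance greater than $2^{-k}$ plus the sum of their radii.
\item A test is \textbf{$k$-fine} if each $\mathcal V_\eta$ consists of one ball, of radius less than $2^{-\ell(k)-1}$.
\end{itemize}
Let $H_n$ be the set of $m$ such that, for some $k\ge n$, the set $I$ contains an $(n,k)$-separating test and a $k$-fine test of length $m$. As $\ell\le_T z$, we have $H\le_e X(r)\oplus N(r)$.

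Since $f_b$ is injective, inner regularity gives, for each $n$ and all large $k$, an $(n,k)$-separating test of score greater than $0.99$. For each $k$ there is also a $k$-fine test of score greater than $0.99$. Indeed, the first basic ball of radius less than $2^{-\ell(k)-1}$ containing $f_b(v)$ is a Borel function of $v$, so it agrees off a small set with a function of finitely many bits of $v$. Thus $H_n\ne\emptyset$.

Now let $\phi$ be $b$-computable. Enlarging $\phi$, we may assume that it is strictly increasing and even-valued. Then a $b$-computable permutation of the coordinates gives a measure-preserving map $T$ of $\cantor$ with $(Tv)(2n)=v(\phi(n))$. As $b\oplus Tv\equiv_T b\oplus v$, there is a Borel function $j$ with
\[
f_b(v)\in C_{j(v)},\qquad f_b(Tv)=\psi_{j(v)}(f_b(v)).
\]
Choose $m_0$ and $j'\colon2^{m_0}\to\N$ such that $j(v)=j'(v\uhr m_0)$ on a set of measure greater than $0.99$. Let $n$ be so large that $n\ge\max j'$ and $\phi(n)\ge m_0$. We claim that $\min H_n>\phi(n)$.

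Otherwise take $m\in H_n$ with $m\le\phi(n)$, together with a number $k\ge n$ and two tests witnessing that $m\in H_n$. Consider the $v$ such that $j(v)=j'(v\uhr m_0)$, $v$ passes the fine test, and $Tv$ passes the separating test. They form a set of measure greater than $1/2$. So this set contains two reals $v,v'$ that differ exactly at the coordinate $\phi(n)$.

These reals agree below $m$ and below $m_0$. Hence $j(v)=j(v')\le k$ and $d(f_b(v),f_b(v'))<2^{-\ell(k)}$. By \eqref{e:modulus},
\[
d(f_b(Tv),f_b(Tv'))<2^{-k}.
\]
But $Tv$ and $Tv'$ differ at the coordinate $2n$, and both pass the separating test. This contradiction proves Step 2.

\emph{Step 3: passing to a cone.}

Let $\mathcal X$ be the set of reals $x=b\oplus r$ such that:
\begin{enumerate}[label=(\roman*)]
\item $N(x)\le_e\widehat{f(x)}$;
\item $x''\le_T b''\oplus r$;
\item some $H\le_e\widehat{f(x)}$ has nonempty sections, with $n\mapsto\min H_n$ $b$-dominant.
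\end{enumerate}
This set is Borel. By Steps 1 and 2 and \ref{T4}, for every $b$ it contains $b\oplus r$ for some $r$. So it meets every cone.

Let $x=b\oplus r\in\mathcal X$, and suppose that $\widehat{f(x)}$ is c.e.\ in $w$. By (i), $x\le_T w$. By (iii), $w$ computes a $b$-dominant function, so $b''\le_T w'$ by \ref{T2}. Then $x''\le_T w'$ by (ii), and \ref{T2} shows that $w$ computes an $x$-dominant function. This conclusion depends only on the Turing degree of $x$, so by \ref{T1} it holds on a cone.
\end{proof}

\subsection{Limits of measures}

\begin{prop}\label{p:low}
Let $f$ be an injective Borel homomorphism from $\equiv_T$ to $E$, and let $g$ be an injective Borel homomorphism from $E$ to $\equiv_T$. In every cone there is a real $b$ for which there are $y\in K$ and $w\in\cantor$ such that:
\begin{enumerate}[label=(\roman*)]
\item $b\le_T g(y)$;
\item $\widehat y$ is c.e.\ in $w$;
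\item $w$ computes no $b$-dominant function.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1: a compact family of measures.}

Put $\epsilon=\delta/(2|\Sigma|+2)$. For every $b$, the function \eqref{e:data} has a table of error less than $\epsilon$. There are only countably many tables. By the Baire category theorem, one table serves a set of $b$ that is dense in some cylinder $[\beta]$. Write its entries as $(O_i,((j_{i,s})_s,u_i))$, and put
\[
C=\bigsqcup_i\Bigl(\overline{O_i}\cap\bigcap_{s\in\Sigma}C_{j_{i,s}}\Bigr).
\]
This is a compact subset of $K$. Define continuous maps $\chi_s\colon C\to K$ and $\bar u\colon C\to2$ to be $\psi_{j_{i,s}}$ and $u_i$ on the $i$th piece. Note that $\chi_s(y)\mathrel Ey$ for all $y\in C$.

Let $\Omega=(C\sqcup\{*\})^\Lambda$, where $*$ is isolated, with the action $(\alpha\omega)(\alpha')=\omega(\alpha'\alpha)$. For $b\in\cantor$, let $M_b$ be the set of invariant probability measures $\mu$ on $\Omega$ such that:
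\begin{enumerate}[label=(\alph*)]
\item the action on $(\Omega,\mu)$ is expanding;
\item $\mu\{\omega:\omega(1)\in C\}\ge1-\epsilon$;
\item almost surely, if $s\in\Sigma$ and $\omega(1),\omega(s)\in C$, then $\omega(s)=\chi_s(\omega(1))$;
\item almost surely, if $k\in\N$ and $\omega(\tau^k\sigma),\omega(\tau^k)\in C$, then
\[
\bar u(\omega(\tau^k\sigma))+\bar u(\omega(\tau^k))=b(k).
\]
\end{enumerate}
The set of pairs $(b,\mu)$ with $\mu\in M_b$ is compact. Indeed, (a) says that $\|P\xi-\int\xi\,d\mu\|_2\le10^{-2}\|\xi\|_2$ for all continuous $\xi$, and likewise for $P_0$. Condition (b) concerns a clopen set. Conditions (c) and (d) say that certain closed sets have measure one, and for each $k$ the set in (d) depends only on $b(k)$.

Suppose that our table serves $b$. Put $\omega_r(\alpha)=f_b(\alpha r)$ if the table is correct at this point, and $\omega_r(\alpha)=*$ otherwise. The map $r\mapsto\omega_r$ is equivariant for the coding action of $b$, and it takes $\lambda$ to a member of $M_b$. By compactness, $M_b\ne\emptyset$ for \emph{every} $b\in[\beta]$.

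\emph{Step 2: if $\mu\in M_b$, then $\omega(1)\in C$ and $b\le_T g(\omega(1))$ for a set of $\omega$ of positive $\mu$-measure.}

Put $X(\omega)=N(g(\omega(1)))$ if $\omega(1)\in C$, and $X(\omega)=\emptyset$ otherwise. For $y\in C$ and $s\in\Sigma$, some operator takes $N(g(y))$ to $N(g(\chi_s(y)))$. As $g$ is injective, the least indices of such operators, together with $\bar u(y)$, form a Borel function of $g(y)$. Take a table for this function whose error, with respect to the distribution of $g(\omega(1))$, is less than $\delta/2$.

Let $D$ be the set of $\omega$ such that $\omega(1)\in C$, the new table is correct at $g(\omega(1))$, and $\omega(s)=\chi_s(\omega(1))\in C$ for all $s\in\Sigma$. By (b), (c) and invariance,
\[
\mu(D)\ge1-\delta/2-(|\Sigma|+1)\epsilon=1-\delta .
\]
The new table provides operators $\Phi_s$ and $U$ as in Section~\ref{s:expanding}, with $u(\omega)=\bar u(\omega(1))$. By (a) and (d), Lemma~\ref{l:decode} applies and proves Step 2.

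\emph{Step 3: choosing the measure.}

Fix a continuous surjection $\pi\colon\cantor\to\Omega$, and a continuous surjection $q\mapsto\nu_q$ from $\cantor$ onto the space of probability measures on $\cantor$. Every probability measure on $\Omega$ has the form $\pi_*\nu_q$. Choose an oracle $z_1\ge_T z$ relative to which:
\begin{itemize}
\item the closed set $\{(b,q):\pi_*\nu_q\in M_b\}$ is $\Pi^0_1$;
\item the $\nu_q$-measures of cylinders are uniformly computable from $q$;
\item $N(\pi(e)(1))$ is c.e.\ in $e$ whenever $\pi(e)(1)\in C$.
\end{itemize}
In the given cone, pick $b\in[\beta]$ with $b\ge_T z_1$. By Step 1 and \ref{T3}, there is $q$ such that $\pi_*\nu_q\in M_b$ and every $(b\oplus q)$-computable function is dominated by a $b$-computable one. Put $\nu=\nu_q$.

We claim that for $\nu$-a.e.\ $e$, the real $b\oplus e$ computes no $b$-dominant function. Otherwise there are a Turing functional $\Theta$ and a Borel set $Y$ of positive measure such that $\Theta^{b\oplus e}$ is total and $b$-dominant for all $e\in Y$. Choose a cylinder $O$ with $\nu(Y\cap O)>\frac23\nu(O)$. Using $b\oplus q$, we can find for each $n$ a number $h(n)$ such that
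\[
\nu\{e\in O:\Theta^{b\oplus e}(n)\text{ converges and is less than }h(n)\}>\tfrac12\nu(O).
\]
For every $n$, this set meets $Y$ in measure at least $\frac16\nu(O)$. So some $e\in Y$ has $\Theta^{b\oplus e}(n)<h(n)$ for infinitely many $n$. Since $h$ is dominated by a $b$-computable function, $\Theta^{b\oplus e}$ is not $b$-dominant. This proves the claim.

By the claim and Step 2, we can choose $e$ so that $w=b\oplus e$ satisfies (iii), while $y=\pi(e)(1)$ lies in $C$ and satisfies (i). Condition (ii) holds because $b\ge_T z_1$.
\end{proof}

\subsection{The main theorem}\label{s:main}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Replace $E$ by $E\times I_\N$, which is again functionally $K_\sigma$, and compose $g$ with the projection. By Lusin--Novikov, any countable-to-one Borel homomorphism into $E$ can now be made injective, by changing only its $\N$-coordinate. Similarly, we can make $g$ injective by replacing $g(y)$ with $0^{n(y)}1^\frown g(y)$ for a suitable Borel function $n$. None of this changes the Turing degrees in the range of $g$.

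(1) Suppose that the range of $g$ meets every cone. By \ref{T1}, its saturation contains the cone above some $z_0$. By Lusin--Novikov, there is a Borel map $f\colon\cantor\to K$ with
\[
g(f(x))\equiv_T z_0\oplus x .
\]
This map is countable-to-one, and it is a homomorphism from $\equiv_T$ to $E$ because $g$ is a reduction. So we may take it to be injective.

Choose $b,y,w$ as in Proposition~\ref{p:low}, with $b\ge_T z_0$ and with $b$ in the cone given by Proposition~\ref{p:high}. Put $x=g(y)$. Since $x\ge_T b\ge_T z_0$, we have $g(f(x))\equiv_T g(y)$, and hence $f(x)\mathrel Ey$. Therefore $\widehat{f(x)}$ is c.e.\ in $w$. By Proposition~\ref{p:high}, $w$ computes an $x$-dominant function. This function is $b$-dominant, contrary to the choice of $w$.

(2) If there were such a homomorphism, then Proposition~\ref{p:low}(i) would show that the range of $g$ meets every cone, contradicting (1).
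\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:turing}]
Let $Y$ be a Borel set meeting every cone. By \ref{T1} and Lusin--Novikov, there are $z_0$ and a Borel map sending each $x$ to a member of $Y$ that is Turing equivalent to $z_0\oplus x$. This is a countable-to-one homomorphism from $\equiv_T$ to ${\equiv_T}\uhr Y$. Thus any CBER bireducible with ${\equiv_T}\uhr Y$ is Borel reducible to $\equiv_T$ and receives a countable-to-one Borel homomorphism from $\equiv_T$. By Theorem~\ref{t:main}(2), it is not functionally $K_\sigma$.
\end{proof}

\section{Realizations by Subshifts}\label{s:subshifts}

The next lemma is the extension theorem of Knaster and Reichbach \cite{KR53}, with the extension chosen to respect tail equivalence.

\begin{lem}\label{l:extend}
Let $\psi\colon D\to D'$ be a homeomorphism between nonempty closed nowhere dense subsets of $\cantor$. Then $\psi$ extends to a homeomorphism $h$ of $\cantor$ such that $h(x)\mathrel{E_t}x$ for all $x\notin D$.
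\end{lem}
\begin{proof}
Partition $\cantor\setminus D$ into the maximal cylinders $U$ disjoint from $D$, and choose $x_U\in D$ in the parent cylinder of each $U$. Do the same for $D'$, obtaining cylinders $V$ and points $y_V\in D'$. Since $D$ is nowhere dense, every neighborhood of a point of $D$ contains infinitely many of the $U$, and similarly for $D'$.

By a back-and-forth argument, we can therefore enumerate the two partitions without repetitions as $(U_i)$ and $(V_i)$ so that, for each $i$, either $V_i$ lies within $2^{-i}$ of $\psi(x_{U_i})$, or $U_i$ lies within $2^{-i}$ of $\psi^{-1}(y_{V_i})$. Let $h$ map $U_i$ onto $V_i$ by replacing the prefix. The lengths of the cylinders tend to infinity. So if a subsequence of $(U_i)$ converges to $x\in D$, then in either case the corresponding $V_i$ converge to $\psi(x)$. Thus $h$ is a continuous bijection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:subshift}]
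Let $E'$ be a functionally $K_\sigma$ relation on a zero-dimensional space $K$ that is bireducible with $E$. Intersecting the graph of each $\psi_i$ with the inverse of the graph of each $\psi_j$, we may assume that all the maps $\psi_j\colon C_j\to K$ are injective. By \cite[19.1]{Kec95}, there is a Cantor set in $\cantor$ that meets each $E_t$-class at most once. Such a set is nowhere dense, and we embed $K$ in it.

Define
\[
\psi(0^j1^\frown x)=0^j1^\frown\psi_j(x)\quad(x\in C_j),\qquad\psi(0^\infty)=0^\infty.
\]
This is a homeomorphism between closed nowhere dense sets. Extend it to $h$ by Lemma~\ref{l:extend}, and let $R$ be the equivalence relation generated by $E_t$ and $h$. Then $R$ is generated by $E_t$ and $E'$. Since distinct points of $K$ are not $E_t$-equivalent, $R\uhr K=E'$.

On the $E_t$-saturation of $K$, the relation $R$ is compressible and bireducible with $E$, so it is Borel isomorphic to $E$ by \ref{E1}. On the complement it agrees with $E_t$. Hence $R\cong_B E$ by \ref{E2}, and then $I_{\Z/5}\times R\cong_B E$ by \ref{E1}.

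It is shown in the proof of \cite[Theorem 1.3]{FKSV} that there are two homeomorphisms $s_0,s_1$ of $\cantor$ that generate $E_t$ and under which the translates of $\{x:x(0)=1\}$ separate points. Put $s_2=h$, and let $s_3,s_4$ be the identity. Let $\F_2=\langle a,c\rangle$ act on $\Z/5\times\cantor$ by
\[
a(i,x)=(i+1,x),\qquad c(i,x)=(i,s_i(x)).
\]
The element $a^{i-j}ca^{j-i}$ acts as $s_j$ on $\{i\}\times\cantor$. So this action induces $I_{\Z/5}\times R$, and it is minimal.

Consider the clopen set
\[
V=(\{0,1\}\times\cantor)\cup\{(3,x):x(0)=1\}.
\]
Along the $a$-orbit of $(i,x)$, the indicator of $V$ reads as the cyclic word $1,1,0,x(0),0$. This word contains $11$ exactly once, so it determines both $i$ and $x(0)$. It follows that the translates of $V$ separate points. Thus the action is conjugate to a minimal subshift of $2^{\F_2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:three}]
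By \ref{E3}, all three relations are compressible and non-smooth. The relation $\equiv_A$ is universal \cite{MSS16}, so it is bireducible with the shift relation on $2^{\F_2}$. The relation $\equiv_{tt}$ is the union, over pairs of total computable maps $\Theta,\Theta'\colon\cantor\to\cantor$, of the graphs of $\Theta$ on the compact sets $\{x:\Theta'(\Theta(x))=x\}$. Now apply Theorems~\ref{t:subshift} and~\ref{t:turing}.
\end{proof}

\section{Open Problems}\label{s:problems}

Theorem~\ref{t:main} needs no assumption on dimension, but our proof of Theorem~\ref{t:subshift} does.

\begin{prob}
Does Theorem~\ref{t:subshift} hold without the assumption that the space is zero-dimensional?
\end{prob}

A positive answer would settle the compressible case of \cite[Problem 9.3]{FKSV}.

The proof of Theorem~\ref{t:main} uses the cone theorem to show that the limit points of Proposition~\ref{p:low} are equivalent to points in the range of $f$. This step is not available for the following relation.

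\begin{prob}
Does the direct sum of continuum many copies of $\equiv_T$ have a compact action realization?
\end{prob}

\end{document}
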